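\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[top=25.4mm, bottom=25.4mm, left=31.7mm, right=32.2mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}
\title{Triples and Positive Entropy for Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li characterized the interval maps of positive entropy by five conditions, which concern the proximal relation, maximal scrambled sets, $3$-scrambled tuples, $3$-sensitive subsystems and $3$-IN-tuples. A short proof of this theorem is given. The only result on interval dynamics that it quotes is the classical description of positive entropy by periods and horseshoes. Maximal $\omega$-limit sets, nested cycles of intervals and adding machines are not needed.
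\end{abstract}
\maketitle

\section{Introduction}

Chaos in the sense of Li and Yorke \cite{LY75} is defined through pairs of points. On the interval it is strictly weaker than positive entropy, as the examples of Sm\'{\i}tal \cite{S86} and Xiong \cite{X86} show. J.~Li \cite[Theorem 5.5]{L11} found that the difference disappears when pairs are replaced by triples. He proved that positive entropy is equivalent to the failure of transitivity for the proximal relation. He also proved it equivalent to the existence of each of the following: two maximal scrambled sets that are neither equivalent nor separable, a $3$-scrambled tuple, a $3$-sensitive transitive subsystem, and an essential $3$-IN-tuple. Our aim is to give a simple proof of the whole theorem.

\medskip

We begin with some notation. Put $I=[0,1]$, and write $C(I,I)$ for the set of continuous self-maps of $I$ and $h(f)$ for the topological entropy of $f\in C(I,I)$. For a point $x\in I$ we always abbreviate $f^n(x)$ to $x_n$. The sets of limit points of the sequences $(x_n)$ and $(\langle x_n,y_n\rangle)$ are written $\omega_f(x)$ and $\omega_f(x,y)$.

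A pair $\langle x,y\rangle$ is {\em proximal} when $\liminf_{n}|x_n-y_n|=0$, {\em asymptotic} when $\lim_{n}|x_n-y_n|=0$, and {\em scrambled} when it has the first property without the second. The proximal pairs form the relation $Prox_f$. A set is {\em scrambled} when any two distinct points of it form a scrambled pair. By Zorn's Lemma each scrambled set lies in a maximal one.

\medskip

For zero entropy maps, the proof in \cite{L11} relies on Sharkovsky's theory of maximal $\omega$-limit sets, on the decomposition of an infinite $\omega$-limit set into $2^k$ portions for every $k$, and on the fibres of the resulting map onto the adding machine. It takes the absence of essential $3$-IN-tuples from Tan, Ye and Zhang \cite{TYZ10}, and a result on sensitivity from \cite{SYZ08}. For positive entropy maps it uses a Devaney chaotic subsystem \cite{L93} and general theorems from \cite{HY06,X05,YZ08}.

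Later work keeps to the structure theory. Moothathu and Oprocha \cite{MO13} use it to study syndetically proximal pairs. Li, Oprocha, Yang and Zeng \cite{LOYZ17} extend the statements on proximality and on $3$-scrambled tuples to graph maps through Blokh's classification of $\omega$-limit sets, which also underlies the study of IN-pairs in \cite{LLO21}.

\medskip

We replace this theory by one observation, applied three times: an interval that contains three well separated points contains every short interval around the middle one. Each application produces a horseshoe. The first of them also shows that the intervals spanned by the iterates of a limit pair of a proximal pair have disjoint interiors. Their lengths therefore add up to at most $1$, and all that we need about proximality follows from this bound and the triangle inequality.

\medskip

Section 2 contains the remaining definitions and the one theorem that we quote. In Section 3 we prove the key lemma on $\omega$-limit sets. In Section 4 we exclude the five properties for zero entropy maps. In Section 5 we read all five off a horseshoe and obtain Li's theorem (Theorem \ref{main}).

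\section{Preliminaries}

Fix $f\in C(I,I)$. The notions below are those used in \cite{L11}, stated for triples. Scrambled tuples and $n$-sensitivity come from \cite{X05}, and IN-tuples from \cite{KL07}.

\begin{defn}
Two sets $S,R\subset I$ are
\begin{enumerate}
\item {\em equivalent} if some bijection $\phi:S\to R$ makes $\langle x,\phi(x)\rangle$ asymptotic for all $x\in S$;
\item {\em separable} if for some $\delta>0$ we have $\liminf_n|x_n-y_n|\geq\delta$ whenever $x\in S$ and $y\in R$.
\end{enumerate}
A triple $\langle x,y,z\rangle$ is a {\em $3$-scrambled tuple} if $\liminf_n\operatorname{diam}\{x_n,y_n,z_n\}=0$ and
$$\limsup_{n\to\infty}\min\{|x_n-y_n|,|y_n-z_n|,|x_n-z_n|\}>0.$$
\end{defn}

\begin{defn}
A {\em subsystem} is a nonempty closed set $X\subset I$ with $f(X)\subset X$. It is
\begin{enumerate}
\item {\em transitive} if any two nonempty relatively open sets $U,V\subset X$ satisfy $f^n(U)\cap V\neq\emptyset$ for some $n\geq0$;
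\item {\em $3$-sensitive} if, for some $\delta>0$, each nonempty relatively open subset of $X$ contains three points whose images under some $f^k$, $k\geq1$, are at mutual distances at least $\delta$.
\end{enumerate}
\end{defn}

\begin{defn}
A set $T\subset\mathbb Z_+$ is an {\em independence set} for a triple of sets $(U_1,U_2,U_3)$ if, for each finite $E\subset T$ and each $s:E\to\{1,2,3\}$, some $x\in I$ satisfies $x_n\in U_{s(n)}$ for all $n\in E$. Three points form a {\em $3$-IN-tuple} if every triple of their respective neighborhoods has arbitrarily large finite independence sets. The tuple is {\em essential} if the points are pairwise distinct.
\end{defn}

Entropy enters only through the following theorem of Bowen and Franks \cite{BF76} and Misiurewicz \cite{M79}; see also \cite{BC92} or \cite[Chapter 4]{R17}. The structure theory mentioned above starts from the same theorem.

\begin{thm}\label{classical}
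For $f\in C(I,I)$ the following are equivalent:
\begin{enumerate}
\item $h(f)>0$;
\item some periodic point of $f$ has a period that is not a power of $2$;
\item there are $r\geq1$ and disjoint nonempty compact intervals $A,B$ such that $f^r(A)\cap f^r(B)\supset A\cup B$.
\end{enumerate}
\end{thm}

In particular, all iterates of a zero entropy map have zero entropy. We write $A\to B$ if $f^n(A)\supset B$ for some $n\geq1$. This relation is transitive, and it gives the usual way of finding horseshoes.

\begin{lem}\label{horseshoe}
If an interval $V$ contains disjoint nonempty compact intervals $A,B$ with $A\to V$ and $B\to V$, then $h(f)>0$.
\end{lem}
\begin{proof}
Let $f^m(A)\supset V$ and $f^n(B)\supset V$. Since $V\supset A\cup B$, these inclusions persist when $m$ and $n$ are replaced by positive multiples. So Theorem \ref{classical}(3) holds with $r=mn$.
\end{proof}

\section{Gaps in $\omega$-limit sets}

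The first two lemmas are known, and we include their proofs so that nothing beyond Theorem \ref{classical} is assumed. The first is a form of a theorem of Li, Misiurewicz, Pianigiani and Yorke \cite{LMPY82}, obtained here by a standard comparison of signs. The second is due to Sharkovsky; see \cite[Chapter VI]{BC92}.

\begin{lem}\label{sign}
Let $h(f)=0$ and let $k\geq1$ be odd. If $f(x)>x$, then $f^k(x)>x$. If $f(x)<x$, then $f^k(x)<x$.
\end{lem}
\begin{proof}
By symmetry assume $f(x)>x$. All periods are powers of $2$, so $f$ and $f^k$ have the same fixed points. If there is none in $[0,x]$, then $f^k-\mathrm{id}$ is positive at $0$, and hence at $x$.

Otherwise let $q<x$ be the largest fixed point in $[0,x]$. Then $f-\mathrm{id}$ is positive on $(q,x]$, so $u<f(u)<\dots<f^k(u)<x$ for $u>q$ close to $q$. As $f^k-\mathrm{id}$ has no zero in $(q,x]$, it is positive at $x$.
\end{proof}

\begin{lem}\label{periodic}
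Let $h(f)=0$. If $\omega_f(x)$ contains a periodic point, then $x$ is asymptotic to a periodic point.
\end{lem}
\begin{proof}
If the period is $r$, then $\omega_{f^r}(x)$ contains a point $p$ of the same periodic orbit. After replacing $f$ by $f^r$, we may assume $f(p)=p$, and we must show $x_n\to p$. This is clear if the orbit of $x$ is finite. So assume that the points $x_n$ are pairwise distinct, and hence different from $p$.

Because $p$ is fixed, it is a limit point of $(x_n)$ along every arithmetic progression. Let $n\geq0$ and $d\geq1$. If $x_{n+d}>x_n$, then Lemma \ref{sign} for $f^d$ gives $x_{n+kd}>x_n$ for all odd $k$, and so $p>x_n$. Likewise $x_{n+d}<x_n$ gives $p<x_n$. Thus
\begin{equation}\label{toward}
x_m-x_n\ \text{ has the sign of }\ p-x_n\quad\text{whenever } m>n.
\end{equation}

If the orbit accumulates at $p$ from both sides, \eqref{toward} yields $x_n\to p$. Otherwise we may assume by symmetry that it avoids some interval $[p,p+\varepsilon)$. Choose $\eta>0$ with $f<p+\varepsilon$ on $(p-\eta,p)$. By \eqref{toward}, $x_n\in(p-\eta,p)$ implies $x_n<x_{n+1}<p$. So the orbit is eventually increasing, and its limit is $p$.
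\end{proof}

\begin{cor}\label{aperiodic}
Let $h(f)=0$. If $\langle x,y\rangle$ is scrambled, then $\omega_f(x)\cup\omega_f(y)$ contains no periodic point.
\end{cor}
\begin{proof}
Suppose that $\omega_f(x)$ contains one. Then $x$ is asymptotic to a periodic point $p$. By proximality $\omega_f(y)$ meets the orbit of $p$, so $y$ is asymptotic to a periodic point $q$. The periodic points $p,q$ are proximal, hence equal. So $\langle x,y\rangle$ is asymptotic, a contradiction.
\end{proof}

We now come to the key lemma.

\begin{lem}\label{key}
Let $h(f)=0$, and let $x,y,z\in I$, not necessarily distinct, satisfy $\liminf_n\operatorname{diam}\{x_n,y_n,z_n\}=0$. Assume that $\omega_f(y)$ contains no periodic point. If $\langle a,b\rangle\in\omega_f(x,z)$, then no point of $\omega_f(y)$ lies strictly between $a$ and $b$.
\end{lem}
\begin{proof}
Suppose that there is such a point. Let $V$ be a compact interval which contains it in its interior and lies strictly between $a$ and $b$. Let $J_n$ be the convex hull of $\{x_n,y_n,z_n\}$. We have $f(J_n)\supset J_{n+1}$ for all $n$, and $J_n\supset V$ for infinitely many $n$. Hence $J_m\to V$ for every $m$.

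The points $y_n$ are pairwise distinct, and infinitely many of them lie in $V$. Choose disjoint compact intervals $A,B\subset V$, each containing three of them. Let $y_i,y_j,y_k\in A$ with $i<j<k$. No two of these points are proximal. For instance, if $|y_{i+t}-y_{j+t}|\to0$ along a sequence of times $t\to\infty$, then a limit point of $y_{i+t}$ along this sequence belongs to $\omega_f(y)$ and is fixed by $f^{j-i}$. So there is $\delta>0$ such that
$$y_{i+t},\quad y_{j+t},\quad y_{k+t}$$
are at mutual distances at least $\delta$ for all large $t$.

Since $\liminf_t\operatorname{diam}J_t=0$ and $f^i,f^j,f^k$ are uniformly continuous, we can choose such a $t\geq1$ for which $J_{i+t},J_{j+t},J_{k+t}$ are all shorter than $\delta$. Let $y_m$ be the middle one of the three displayed points. Then $J_m$ lies between the other two, and so inside the interval $f^t(A)$. Therefore $A\to J_m\to V$. The same argument gives $B\to V$, and Lemma \ref{horseshoe} contradicts $h(f)=0$.
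\end{proof}

\section{Zero entropy maps}

\subsection{The proximal relation}
As in \cite[Proposition 4.3]{L11}, we add up the lengths of disjoint intervals. There the intervals come from the portions of a maximal $\omega$-limit set. Here they are the gaps provided by Lemma \ref{key}.

\begin{prop}\label{sum}
Let $h(f)=0$ and let $\langle x,y\rangle$ be proximal. Then for every $N\geq1$,
$$\limsup_{n\to\infty}\sum_{m=n}^{n+N-1}|x_m-y_m|\leq1.$$
\end{prop}
\begin{proof}
This is clear for an asymptotic pair, so let $\langle x,y\rangle$ be scrambled. By Corollary \ref{aperiodic}, the set $W=\omega_f(x)\cup\omega_f(y)$ contains no periodic point. By compactness and continuity, the upper limit equals $\sum_{j=0}^{N-1}|a_j-b_j|$ for some $\langle a,b\rangle\in\omega_f(x,y)$.

Let $G_j$ be the open interval between $a_j$ and $b_j$, which is empty if $a_j=b_j$. Since $\langle a_j,b_j\rangle\in\omega_f(x,y)$, its endpoints lie in $W$. Lemma \ref{key}, applied to $x,x,y$ and to $x,y,y$, shows that $G_j\cap W=\emptyset$. Hence two of these intervals coincide as soon as they meet. But if $G_i=G_j\neq\emptyset$ with $i<j$, then $f^{j-i}$ permutes $\{a_i,b_i\}$, and $a_i\in W$ is periodic. So the $G_j$ are pairwise disjoint, and their total length is at most $1$.
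\end{proof}

\begin{thm}\label{prox}
Let $h(f)=0$. If $\langle x,y\rangle$ is not proximal, then there is $\delta>0$ such that $\liminf_n|u_n-v_n|\geq\delta$ whenever $\langle x,u\rangle$ and $\langle y,v\rangle$ are proximal. In particular, $Prox_f$ is an equivalence relation, and any two of its classes are separable.
\end{thm}
\begin{proof}
Let $c=\liminf_n|x_n-y_n|>0$ and fix an integer $N>4/c$. Choose $\delta>0$ such that $|a-b|<\delta$ implies $|a_j-b_j|<c/2$ for $0\leq j<N$. Suppose that $|u_n-v_n|<\delta$ for infinitely many $n$. For these $n$,
$$\sum_{m=n}^{n+N-1}|x_m-y_m|\leq\sum_{m=n}^{n+N-1}|x_m-u_m|+\frac{Nc}{2}+\sum_{m=n}^{n+N-1}|v_m-y_m|.$$
Letting $n\to\infty$ and using Proposition \ref{sum}, we get $Nc\leq2+Nc/2$, contrary to the choice of $N$.

The case $u=v$ shows that no point is proximal to both $x$ and $y$. So the reflexive and symmetric relation $Prox_f$ is also transitive.
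\end{proof}

The next statement goes back to Balibrea and Jim\'enez L\'opez \cite{BL95}. We deduce it from Theorem \ref{prox} as in \cite[Proposition 4.18]{L11}.

\begin{cor}\label{maximal}
If $h(f)=0$, then any two maximal scrambled sets are equivalent or separable.
\end{cor}
\begin{proof}
A maximal scrambled set $S$ lies in a single class $C$ of $Prox_f$, and $C$ splits into classes of the asymptotic relation. The set $S$ has at most one point in each of these because it is scrambled, and at least one because it is maximal. So two maximal scrambled sets in the same class $C$ are equivalent. Two in different classes are separable by Theorem \ref{prox}.
\end{proof}

\subsection{Scrambled tuples}

\begin{thm}\label{scrambled}
If $h(f)=0$, then $f$ has no $3$-scrambled tuple.
\end{thm}
\begin{proof}
Let $\langle x,y,z\rangle$ be one. Along a subsequence, $x_n,y_n,z_n$ converge to three distinct points. After renaming, the limit of $y_n$ is the middle one. The pair $\langle x,y\rangle$ is scrambled, so $\omega_f(y)$ contains no periodic point by Corollary \ref{aperiodic}. This contradicts Lemma \ref{key}.
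\end{proof}

\subsection{Sensitive subsystems}
The remaining two results of this section use only Lemma \ref{horseshoe}. In the first, transitivity is not required. A related count of coverings with unequal times appears in \cite[Lemma 31]{DSS13}.

\begin{thm}\label{sensitive}
If $h(f)=0$, then $f$ has no $3$-sensitive subsystem.
\end{thm}
\begin{proof}
Let $X$ be $3$-sensitive with constant $\delta$. Cover $X$ by intervals $V_1,\dots,V_s$ which are open in $I$, are shorter than $\delta$, and meet $X$. Let $A$ be a compact interval whose interior meets $X$. Some interval $f^k(A)$, $k\geq1$, contains three points of $X$ at mutual distances at least $\delta$. The middle one lies in some $V_j$, and then $A\to V_j$.

By sensitivity $X$ has no isolated points, so each $V_i$ contains $s+1$ pairwise disjoint intervals $A$ of this kind. Two of them, say $A_i$ and $B_i$, satisfy $A_i\to V_{\tau(i)}$ and $B_i\to V_{\tau(i)}$ with the same index $\tau(i)$. In particular $V_i\to V_{\tau(i)}$ for all $i$. The self-map $\tau$ of $\{1,\dots,s\}$ has a periodic point $i$. Following its cycle gives $A_i\to V_i$ and $B_i\to V_i$, so $h(f)>0$ by Lemma \ref{horseshoe}.
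\end{proof}

\subsection{Sequence entropy tuples}
The last assertion below is due to Tan, Ye and Zhang \cite{TYZ10}. Three independent times already suffice for the proof.

\begin{thm}\label{IN}
If $h(f)=0$, then no triple of pairwise disjoint compact intervals has an independence set with three elements. In particular, $f$ has no essential $3$-IN-tuple.
\end{thm}
\begin{proof}
Let the intervals be $U,V,W$ from left to right, and let $l<m<n$ form an independence set for them. Put $K=f^{m-l}(V)$, and let $A$ be either $U$ or $V$. At the times $l,m,n$, one orbit visits $V,A,U$ and another visits $V,A,W$. So $A\cap K$ is a nonempty compact interval whose image under $f^{n-m}$ meets both $U$ and $W$, and therefore contains $V$. Thus
$$U\cap K\to V\to K\quad\text{and}\quad V\cap K\to V\to K,$$
and $h(f)>0$ by Lemma \ref{horseshoe}.
\end{proof}

\section{Positive entropy maps}

We use the standard coding of a horseshoe (compare \cite[Chapter II]{BC92} and \cite[Proposition 5.15]{R17}). Words and sequences are over the alphabet $\{0,1\}$, positions start at $0$, and a bar denotes the exchange of $0$ and $1$.

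\begin{lem}\label{coding}
If $h(f)>0$, then there are an iterate $g=f^r$ and nonempty compact intervals $A_w$, indexed by the nonempty finite words, with the following properties.
\begin{enumerate}
\item $A_{wi}\subset A_w$ and $g(A_{iw})=A_w$ for $i=0,1$. Distinct words of equal length have disjoint intervals.
\item For an infinite sequence $\alpha$, let $A_\alpha$ be the intersection of the $A_w$ over the prefixes $w$ of $\alpha$. The sets $A_\alpha$ are nonempty and pairwise disjoint, and all but countably many are singletons.
\item If $x\in A_\alpha$ and $w$ occurs in $\alpha$ at position $n$, then $g^n(x)\in A_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $r$ and $A_0,A_1$ from Theorem \ref{classical}(3), and proceed by induction on the length. For letters $i,j$ and a possibly empty word $w$ we have $g(A_{iw})\supset A_{wj}$. So there is a compact interval $A_{iwj}\subset A_{iw}$ with $g(A_{iwj})=A_{wj}$. If two words differ at position $n$, then $g^n$ sends one of their intervals into $A_0$ and the other into $A_1$. This proves (1), and (3) follows. The sets $A_\alpha$ are pairwise disjoint nonempty compact intervals, so only countably many have positive length.
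\end{proof}

We say that the points of $A_\alpha$ have {\em code} $\alpha$. We can now prove Li's theorem.

\begin{thm}[{\cite[Theorem 5.5]{L11}}]\label{main}
For $f\in C(I,I)$ the following are equivalent:
\begin{enumerate}
\item $h(f)>0$;
\item $Prox_f$ fails to be an equivalence relation;
\item some two maximal scrambled sets are neither equivalent nor separable;
\item $f$ has a $3$-scrambled tuple;
\item $f$ has a $3$-sensitive transitive subsystem;
\item $f$ has an essential $3$-IN-tuple.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (2)--(6) each imply (1), by Theorem \ref{prox}, Corollary \ref{maximal} and Theorems \ref{scrambled}, \ref{sensitive} and \ref{IN}, respectively.

Now assume (1) and apply Lemma \ref{coding}. Uncountably many sequences contain every finite word. So we can fix such a sequence $\alpha$ for which both $A_\alpha$ and $A_{\bar\alpha}$ are singletons. Let $w_k$ be its prefix of length $k$. The lengths of $A_{w_k}$ and $A_{\bar w_k}$ tend to $0$. Let $E=\{00,01,10\}$, and let $\delta>0$ be the least distance between two of the intervals $A_e$, $e\in E$.

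\smallskip
(1)$\Rightarrow$(2). Take points $x,y,z$ with the respective codes
$$w_1w_2w_3w_4\cdots,\qquad w_1\bar w_2w_3\bar w_4\cdots,\qquad \bar w_1\bar w_2\bar w_3\bar w_4\cdots.$$
By Lemma \ref{coding}(3), the common blocks make $\langle x,y\rangle$ and $\langle y,z\rangle$ proximal. For every $n$, one of $g^n(x),g^n(z)$ is in $A_0$ and the other is in $A_1$. Since $f,\dots,f^r$ are uniformly continuous, $\langle x,z\rangle$ is not proximal.

\smallskip
(1)$\Rightarrow$(3). We argue as in \cite[Lemma 5.4]{L11}, using the points just found. Neither $\langle x,y\rangle$ nor $\langle y,z\rangle$ is asymptotic, for otherwise $\langle x,z\rangle$ would be proximal. So there are maximal scrambled sets $S\supset\{x,y\}$ and $R\supset\{y,z\}$. They share the point $y$, so they are not separable. Every point of $R$ is proximal to $z$, so none is asymptotic to $x$. Hence they are not equivalent.

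\smallskip
(1)$\Rightarrow$(4). For each $e\in E$ take a point with code $w_1e\,w_2e\,w_3e\cdots$. For every $k$, some iterate of $g$ takes all three points into $A_{w_k}$, and $k$ further steps take them into the three different intervals $A_e$. These times tend to infinity with $k$, so the points form a $3$-scrambled tuple.

\smallskip
(1)$\Rightarrow$(5). Let $A_\alpha=\{p\}$ and $X=\omega_f(p)$. Every word occurs in $\alpha$ at arbitrarily late positions, so $X$ meets every $A_w$. In particular $p\in X$. Thus each tail of the orbit of $p$ is a dense subset of $X$, and $X$ is a transitive subsystem.

Let $U$ be a nonempty relatively open subset of $X$, and choose $m$ with $f^m(p)\in U$. Take $k$ so large that $kr>m$ and $f^m(X\cap A_{w_k})\subset U$. For each $e\in E$ choose a point of $X\cap A_{w_ke}$. The images of these three points under $f^m$ lie in $U$, and $f^{kr-m}$ sends them into the three intervals $A_e$. So $X$ is $3$-sensitive with constant $\delta$.

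\smallskip
(1)$\Rightarrow$(6). Take three distinct sequences $\beta$ for which $A_\beta$ is a singleton. They determine three distinct points. Given neighborhoods of these points, choose $k$ so large that the intervals of the three prefixes of length $k$ lie in the respective neighborhoods. Every infinite concatenation of these prefixes is the code of some point. By Lemma \ref{coding}(3), $\{0,kr,2kr,\dots\}$ is an independence set for the three neighborhoods. So the points form an essential $3$-IN-tuple.
\end{proof}

\begin{rem}
By Theorem \ref{sensitive}, the word ``transitive'' may be omitted from condition {\rm(5)}. By Theorem \ref{IN}, condition {\rm(6)} may be replaced by the existence of three pairwise disjoint compact intervals with an independence set of size $3$.
\end{rem}

\end{document}
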